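\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,mathtools,amssymb,amsthm,a4}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\coker}{coker}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\blk}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
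\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A dimension theorem for noncommutative rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tuple of noncommutative rational functions defines a rational map on $n\times n$ matrices for every large $n$. We prove that the image of this map has dimension $\rho n^2-\beta n+O(1)$, where $\rho$ and $\beta$ are nonnegative integers. The remainder need not be eventually constant. This follows from a similar law for arbitrary systems of two-sided linear matrix equations. For a nondegenerate square system, the linear term is present exactly when the system degenerates on uncountably many irreducible free loci. For a polynomial system that degenerates on no hypersurface, noncommutative rational solutions span all solutions at large generic matrices. As an application, we describe the algebraic relations among the spectra of finitely many non-composite noncommutative polynomials. Unless two of the polynomials are isospectral up to an affine change, the relations come from a fixed finite list of trace and determinant identities.
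\end{abstract}

\maketitle

\section{Introduction}

The first invariant of a rational map is the dimension of its image. A noncommutative rational map acts on matrices of all large sizes, so it has a whole sequence of such dimensions. For one group word, this sequence is given by Borel's dominance theorem \cite{Bor}. For one polynomial, its study is part of the work around the L'vov--Kaplansky conjecture \cite{KMRY}, and it amounts to counting algebraic relations between eigenvalues. Results on these eigenvalues include the free Bertini theorem \cite{Vol2}, generic simplicity of the spectrum \cite{BV}, the description of trace and determinant relations \cite{KV}, and the analysis of eigenlevel sets of rational functions \cite{Eig}. Here we determine the shape of the sequence for an arbitrary map.

Let $K$ be the free skew field over $\C$ in the variables $x_1,\dots,x_d$, whose elements are the {\bf noncommutative rational functions}. Write $\M_n$ for the complex $n\times n$ matrices. A tuple $f\in K^s$ defines a rational map $\M_n^d\dashrightarrow\M_n^s$ for all large $n$.

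\begin{thmA}[Dimension theorem]\label{t:a}
For every $f\in K^s$ there are integers $\rho,\beta\ge0$ such that
$$\dim f(\M_n^d)=\rho n^2-\beta n+O(1)\qquad(n\to\infty).$$
\end{thmA}

In particular, this holds for all tuples of noncommutative polynomials and all tuples of group words. For $(x_1x_2,x_2x_1)$ the dimension is $2n^2-n$, and for $x_1x_2-x_2x_1$ it is $n^2-1$. Example \ref{ex:parity} is a polynomial map for which it is $5n^2-(n\bmod 2)$, so the dimension need not be eventually polynomial.

We deduce Theorem \ref{t:a} from a statement about linear equations. A {\bf linear system} $T$ consists of $p$ expressions in unknowns $z_1,\dots,z_q$, each a finite sum of terms $r z_j r'$ with $r,r'\in K$. For $X\in\M_n^d$ and $Y\in\M_m^d$, replacing each term by $r(X)Z_jr'(Y)$ gives a linear map
$$T(X,Y)\colon \M_{n\times m}^q\to\M_{n\times m}^p.$$
For independent generic $X$ and $Y$, its rank is governed by the multipartite rational functions of \cite{KVV}. The differential of a map, however, has the form $T(X,X)$, and the rank may drop on this diagonal.

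The {\bf free locus} of a square affine linear matrix $L$ is the set of tuples $X$, of all sizes, with $\det L(X)=0$. We call it {\bf irreducible} if it is an irreducible hypersurface in every large size.

\begin{thmA}\label{t:b}
Let $T$ be a linear system.
\begin{enumerate}[(i)]
\item There are integers $\alpha,\beta\ge0$ such that, for generic $X\in\M_n^d$ and $Y\in\M_m^d$ of large sizes,
$$\dim\ker T(X,Y)=\alpha mn,\qquad \dim\ker T(X,X)=\alpha n^2+\beta n+O(1).$$
\item Suppose $p=q$ and $\alpha=0$. Then $\beta>0$ if and only if there are uncountably many irreducible free loci $\cZ$ such that $T(X,Y)$ is singular for all $X,Y\in\cZ$ in the domain of $T$.
\end{enumerate}
\end{thmA}

The model for (ii) is the equation $fz=zf$. It is singular when $X$ and $Y$ lie in a common eigenlevel set $\{\det(f-\lambda)=0\}$. Recall that a nonconstant polynomial $f$ is {\bf composite} if it is a univariate polynomial of degree greater than one in another noncommutative polynomial. If $f$ is not composite, almost all of its eigenlevel sets are irreducible \cite[Corollary 4.1]{Vol2}.

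When there is no degeneracy in codimension one, the count is exact. The next result is a local-global principle in the spirit of \cite{BK}, with matrices in place of scalars as unknowns.

\begin{thmA}\label{t:c}
Let $T$ be a linear system with polynomial coefficients. Suppose that for generic $Y$ of each large size, the set of $X\in\M_n^d$ for which $T(X,Y)$ is not injective has codimension at least $2$ for all large $n$. Then the solutions of $T$ in $K^q$ form a finite-dimensional $\C$-space. For generic $X$ of large size, evaluation maps this space isomorphically onto $\ker T(X,X)$.
\end{thmA}

Two polynomials $f,g$ are {\bf isospectral} if $f(X)$ and $g(X)$ always have the same eigenvalues. By \cite[Corollary 4.4]{Vol2}, this happens exactly when $fa=ag$ for a nonzero polynomial $a$. Theorem \ref{t:c} and the free Bertini theorem account for all other dependence between spectra.

\begin{thmA}\label{t:d}
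Let $f_1,\dots,f_s$ be nonconstant non-composite polynomials, none of them isospectral to an affine function of another. Let $\Lambda_n\subseteq\C^{sn}$ be the Zariski closure of the set of tuples of characteristic polynomials of $f_1(X),\dots,f_s(X)$, where $X\in\M_n^d$. There are finitely many functions $\Phi_1,\dots,\Phi_c$, independent of $n$ and each of the form
$$\sum_j\tr G_j(A_j)\quad\text{or}\quad\prod_j\det G_j(A_j),\qquad G_j\in\C(t),$$
with the following property. For all large $n$, the variety $\Lambda_n$ has codimension $c$ and is an irreducible component of the closure of a level set of $(\Phi_1,\dots,\Phi_c)$.
\end{thmA}

To prove Theorem \ref{t:b}(i), we enlarge $X$ by a block of fixed size and ask which solutions survive when the two blocks are coupled. Section \ref{s3} reduces the problem to square systems and proves Theorem \ref{t:c}. Section \ref{s4} studies the part of a square system that is insensitive to the coupling; it is responsible for the term $\beta n$. Section \ref{s5} shows that the rest contributes a bounded amount. Theorems \ref{t:b}(ii) and \ref{t:d} are proved in Sections \ref{s6} and \ref{s7}.

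\section{Preliminaries}\label{s2}

By adding a variable we may assume $d\ge2$. We put $x_0=1$ and $X_0=I$. Let $k\subset\C$ be a countable algebraically closed field over which all data chosen so far are defined. A tuple is {\bf generic} if its entries are algebraically independent over $k$.

Every $r\in K$ has a realization $r=uL^{-1}v$, where $u,v$ are scalar vectors and $L=\sum_{i=0}^dL_ix_i$ is invertible over $K$ \cite[Chapter 7]{Coh}. The least size of $L$ is the {\bf height} of $r$. Given finitely many elements of $K$, we fix realizations, and their {\bf domain} $\cD=\bigcup_n\cD_n$ is the set of tuples at which all the matrices $L$ are invertible. A block triangular tuple lies in $\cD$ if and only if its diagonal blocks do. The upper right block of $r\blk{Y}{B}{0}{X}$ is
\begin{equation}\label{e:corner}
-uL(Y)^{-1}\Big(\sum_{i\ge1}L_i\otimes B_i\Big)L(X)^{-1}v.
\end{equation}
We use the following standard facts.

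\begin{enumerate}[(F1)]
\item An affine linear matrix of size $N$ that is invertible over $K$ is invertible at generic tuples of every size $n\ge N$ \cite{DM}. Hence a matrix of rank $\rho$ over $K$ has rank $\rho n$ at generic tuples of large size $n$, and rank at most $\rho n$ on each $\cD_n$.
\item Finitely many $\C$-linearly independent elements of $K$ have linearly independent values at generic tuples of large size \cite[Section 6]{Vol1}.
\item Let $X\in\M_n^d$ be generic. The values at $X$ of the similarity equivariant rational maps $\M_n^d\dashrightarrow\M_n$ over $k$ form a division algebra $\Delta$. Its center $F$ is the field of rational invariants, and $\Delta\otimes_F\C=\M_n$ \cite[Chapter 14]{Sal}. Call a subspace of $(\C^n)^q$ attached to $X$ {\bf canonical} if its definition is compatible with similarities and with $\Aut(\C/k)$. By descent, such a subspace is spanned by the columns of a right $\Delta$-subspace of $\Delta^q$. Its dimension is therefore divisible by $n$.
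\item If $g\ge0$ and $g(m+n)\le g(m)+g(n)$ for $m,n\ge n_0$, then $g(n)/n$ tends to $\inf_{n\ge n_0}g(n)/n$. If these quotients are integers, they are eventually constant.
\item If $A(\ve)$ is a holomorphic family of linear maps, then for small $\ve\neq0$,
$$\rk A(\ve)\ge\rk A(0)+\rk\big(A'(0)\colon\ker A(0)\to\coker A(0)\big).$$
For linear families, the same holds for general $\ve$ over any infinite field.
\item If a constructible subset of $\C^N$ is covered by countably many constructible sets, then it is covered by finitely many of them.
\end{enumerate}

We call a quantity {\bf bounded} if it is bounded in terms of $d$, the matrix dimensions and the heights of the data. Gaussian elimination over $K$ produces elements of bounded height. By (F1), it commutes with evaluation at generic tuples above a bounded size. Realizations of a given size form a constructible set, and identities between them can be tested at a bounded size. So by Chevalley's theorem, a condition is constructible if it is built from such identities and from evaluations of bounded size, using quantifiers over scalars or over elements of bounded height. This is how (F6) will give uniform bounds.

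The first lemma is a variant of the theorem on locally linearly dependent operators \cite{BS}.

\begin{lem}\label{l:vec}
Let $S\subseteq\Delta$ be an $F$-subspace of dimension $s$, and let $n\ge s^2t$. For generic $\eta_1,\dots,\eta_t\in\C^n$, the map $(S\otimes_F\C)^t\to\C^n$, $(\sigma_\gamma)\mapsto\sum_\gamma\sigma_\gamma\eta_\gamma$, is injective. The same holds for row vectors.
\end{lem}

\begin{proof}
Let $(\sigma_\gamma)\ne0$ be in the kernel. By (F5), $\sum_\gamma\sigma_\gamma\eta'_\gamma$ lies in the image for all $\eta'$, so every $\sigma_\gamma$ has rank less than $st$. The elements of $S\otimes_F\C$ of rank less than $st$ thus span a nonzero subspace. It is stable under $\Aut(\C/F)$, so it contains a nonzero element of $S$. This element has rank less than $s^2t\le n$, which is impossible in a division algebra.
\end{proof}

A {\bf pencil} $\ba$ over $\C$ or $K$ is a tuple of linear maps $a_0,\dots,a_d\colon P\to Q$ between finite-dimensional right vector spaces. Morphisms, subpencils and quotients are those of representations of the Kronecker quiver. Put $\ex\ba=\dim P-\dim Q$, and let $\mu(\ba)$ be the maximum of $\ex$ on subpencils. The subpencils attaining it are closed under sums and intersections. Hence there is a least one $\ba_-$ and a greatest one $\ba_+$.

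We call $\ba$ {\bf overdetermined} if $\ba=\ba_-$, and {\bf regular} if $\ex\ba=\mu(\ba)=0$. For example, $\ba_+/\ba_-$ is always regular. The size of a regular pencil is $|\ba|=\dim Q$. Regular pencils form an abelian category of finite length that is closed under extensions. The terms {\it simple} and {\it composition factor} refer to this category.

For a scalar pencil $\ba$ and $X\in\M_n^d$, consider
$$\ba_X\colon\Hom(Q,\C^n)\to\Hom(P,\C^n),\qquad Z\mapsto\sum_{i=0}^dX_iZa_i.$$
Denote its kernel and cokernel by $H^0(\ba,X)$ and $H^1(\ba,X)$, and their dimensions by $h^0$ and $h^1$. Under the trace pairing, the dual of $H^1(\ba,X)$ is
$$H_1(\ba,X)=\Big\{W\in\Hom(\C^n,P)\colon\sum_ia_iWX_i=0\Big\}.$$
A subpencil $\ba'$ gives an exact sequence
\begin{equation}\label{e:les}
\begin{split}
0\to H^0(\ba/\ba')&\to H^0(\ba)\to H^0(\ba')\\
&\to H^1(\ba/\ba')\to H^1(\ba)\to H^1(\ba')\to0.
\end{split}
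\end{equation}
In particular, $h^1(\ba,X)\ge\mu(\ba)n$. Equality holds for generic $X$ of large size, by \cite{FR} and (F1). For regular pencils $h^0=h^1$. Thus $h^0(\ba,X)$ is at least $h^0$ of any regular subquotient, and at most the sum of $h^0$ over the composition factors.

A pencil $\ba$ over $K$ evaluates to scalar pencils $\ba(Y)$. We set
$$D_\ba(n)=h^0(\ba(X),X)\qquad\text{for generic }X\in\M_n^d.$$
Every linear system $T$ has an {\bf associated pencil} $\ba$ with $\ker T(X,Y)\cong H^0(\ba(Y),X)$ for $X,Y\in\cD$, and with the same solutions over $K$. To construct it, replace each term $uL^{-1}vz_jr'$ by $uz^*$, where $z^*$ is a column of new unknowns subject to $Lz^*=vz_jr'$. This adds equally many unknowns and equations.

For a pencil $\ba$ over $K$ and $X\in\M_n^d$, let $N(X)$ be the kernel of the $K$-linear map
$$E_X\colon P^n\to Q^n,\qquad w=(w_1,\dots,w_n)\mapsto\sum_ia_iwX_i.$$
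The next proof adapts the shrunk subspace arguments of \cite{FR,IQS}.

\begin{lem}\label{l:two}
Let $\ba$ be a pencil over $K$. Then $\ba_-$ has bases of bounded height, and there is a bounded $n_0$ such that for $m,n\ge n_0$ and generic $X\in\M_n^d$, $Y\in\M_m^d$:
\begin{enumerate}[(i)]
\item $h^1(\ba(Y),X)=\mu(\ba)mn$;
\item if $\ba$ is overdetermined, the vectors $a_iw_l$ with $i\ge1$ and $w\in N(X)$ span $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The subpencil $\ba(Y)_-$ is canonical, so $m$ divides $\mu(\ba(Y))$. The function $\mu$ is upper semicontinuous and additive on direct sums. By (F4), $\mu(\ba(Y))=\mu'm$ for a fixed integer $\mu'$ and all large $m$. Hence $h^1(\ba(Y),X)\ge\mu'mn$ for every $X$. Equality holds generically for two consecutive large values of $m$ and all large $n$. By taking direct sums, it holds for all large $m,n$. By (F1), $\dim N(X)\ge\mu'n$ for every $X$, with equality for generic $X$ of large size. Call $X$ optimal if equality holds.

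Let $P'$ be spanned by the entries of all $w\in N(X)$, for all optimal $X$. By taking direct sums, we find one optimal $X$ that suffices for this. Put $Q'=\sum_{i\ge1}a_iP'$; it contains $a_0P'$ because $E_Xw=0$. For every $B$, the space $N\blk XB0X$ has dimension at most $2\dim N(X)$. So this tuple is optimal, and every $w\in N(X)$ extends to an element $(w,w')$ of that space. Then $w'\in(P')^n$ and $E_Xw'=-\sum_{i\ge1}a_iwB_i$. Therefore $E_X$ maps $(P')^n$ onto $(Q')^n$ with kernel $N(X)$, and
\begin{equation}\label{e:cert}
n\ex(P',Q')=\dim N(X).
\end{equation}
Any subpencil $(P'',Q'')$ satisfies $n\ex(P'',Q'')\le\dim(N(X)\cap(P'')^n)$. So \eqref{e:cert} implies $(P',Q')=\ba_-$ and $\mu'=\mu(\ba)$. This proves (i).

If $\ba$ is overdetermined, then $E_X$ is onto for optimal $X$. For such $X$, the entries of $N(X)$ span $P$ if and only if $(\phi,\chi)\mapsto\phi^{\oplus n}-\chi E_X$ is injective, where $\phi\colon P\to K$ and $\chi\colon Q^n\to K^n$. By (F1) this is an open condition on $X$. It holds for the $X$ found above and for its direct sum with any optimal tuple. This proves (ii).

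For uniformity, consider the following condition. Some $X$ of size at most $N$ satisfies \eqref{e:cert}, with $P'$ spanned by the entries of $N(X)$, and $h^1(\ba(Y),\,\cdot\,)$ has generic value $mn\ex(P',Q')$ for $m,n\in\{N,N+1\}$. This condition is constructible, and each pencil satisfies it for some $N$. Now apply (F6).
\end{proof}

For a regular scalar pencil $\bc$, let $\cZ(\bc)=\bigcup_n\cZ_n(\bc)$ be the set of $X$ for which $\bc_X$ is singular. The simple pencil $\bc_\infty=(1,0,\dots,0)$ has empty locus. The last assertion of the next lemma is due to \cite{HKV}. We include it for the uniformity in $n$. The proof is an incidence count of the kind used in \cite{CB}.

\begin{lem}\label{l:sep}
Let $\be$ be a regular scalar pencil. Let $\Sigma\ni\bc_\infty$ be a finite set of simple scalar pencils, none of which embeds in $\be$. If $n$ is large in terms of the sizes of these pencils, then there is $X\in\M_n^d\setminus\bigcup_{\bc\in\Sigma}\cZ(\bc)$ such that $H^0(\be,X)$ contains an injective map.

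If $\bc\not\cong\bc_\infty$ is simple and $n$ is large in terms of $|\bc|$, then $\cZ_n(\bc)$ is an irreducible hypersurface.
\end{lem}

\begin{proof}
In this proof we let $X_0$ vary too. Fix an injective $U\colon Q_\be\to\C^n$, and let $\Gamma$ be the linear space of all $(X_0,\dots,X_d)$ with $\sum X_iUe_i=0$. For $\bc\in\Sigma$, we count the pairs $(X,Z)$ with $X\in\Gamma$ and $0\ne Z\in H^0(\bc,X)$.

Let $Q_1$ be the kernel of $(U,Z)$ on $Q_\be\oplus Q_\bc$. Let $P_1$ be the largest subspace for which $(P_1,Q_1)$ is a subpencil of $\be\oplus\bc$. Put $j=\dim Q_1$ and $l=\dim P_1\le j$. Then $Z$ depends on at most $n(|\bc|-j)+(|\be|+|\bc|)^2$ parameters, and it imposes $n(|\bc|-l)$ independent linear conditions on $X\in\Gamma$. So for large $n$, the pairs with $l<j$ project to a set of codimension at least $2$ in $\Gamma$.

If $l=j>0$, then $(P_1,Q_1)$ is regular and meets $\be$ trivially. It is thus the graph of a morphism $\bc\to\be$. This morphism is zero, which forces $Z=0$. The pairs with $j=0$ form an irreducible variety of dimension $\dim\Gamma$. Since $Z$ can be scaled, its projection is not dense in $\Gamma$. Hence $\bc_X$ is bijective for general $X\in\Gamma$. For $\bc=\bc_\infty$ this says that $X_0$ is invertible, and we replace $X_i$ by $X_0^{-1}X_i$.

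For $\be=0$, the same count shows that the hypersurface $\det\bc_X=0$ is irreducible. Its part with invertible $X_0$ is isomorphic to $\operatorname{GL}_n\times\cZ_n(\bc)$. This part is nonempty by the first assertion, applied with $\be=\bc$ and $\Sigma=\{\bc_\infty\}$.
\end{proof}

Consequently, if $\bc\not\cong\bc_\infty$ is simple, $\be$ is regular and $n$ is large in terms of their sizes, then
\begin{equation}\label{e:null}
\cZ_n(\bc)\subseteq\cZ_n(\be)\iff\bc\text{ is a composition factor of }\be.
\end{equation}
In particular, the irreducible free loci are exactly the sets $\cZ(\bc)$ for such $\bc$.

\section{Overdetermined pencils}\label{s3}

In this section we show that overdetermined pencils have only rational solutions. This reduces Theorem \ref{t:b}(i) to regular pencils.

\begin{prop}\label{p:over}
Let $\ba$ be an overdetermined pencil over $K$, with $Q=K^q$.
\begin{enumerate}[(i)]
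\item There is a bounded $c$ such that $D_\ba(n)\le c$ for $n\ge c$.
\item The $\C$-space $R=\{z\in K^{1\times q}\colon\sum_ix_iza_i=0\}$ has finite dimension. For generic $X$ of large size, evaluation is an isomorphism $R\to H^0(\ba(X),X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $D=D_\ba$. Let $X,X'$ be generic of sizes $n,m\ge n_0$, and let $X(\ve)=\blk{X}{\ve B}{\ve C}{X'}$ with $B,C$ generic. Let $\cS$ be the limit of $H^0(\ba(X(\ve)),X(\ve))$ as $\ve\to0$. It has dimension $D(m+n)$. The maps $\ba(X)_{X'}$ and $\ba(X')_X$ are injective by Lemma \ref{l:two}(i). So the elements of $\cS$ have the form $Z\oplus Z'$, where $Z$ and $Z'$ are solutions at $X$ and $X'$.

The coefficient of $\ve$ in the lower left block of the equation gives
\begin{equation}\label{e:21}
\sum_{i\ge0}X_i'Z_{21}a_i(X)+\sum_{i\ge1}C_iZa_i(X)+\sum_{i\ge0}X_i'Z'\delta_i(C)=0
\end{equation}
for some $Z_{21}$. Here $\delta_i(C)$ is the lower left block of $a_i\blk X0C{X'}$. Let $w$ run through a basis of $N(X')$. Multiply row $l$ of \eqref{e:21} by $w_l(X)$ and sum over $l$. The first term disappears, and by \eqref{e:corner} we obtain
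\begin{equation}\label{e:rows}
\sum_{i\ge1}\sum_l\xi_{il}\big(Z\,(a_iw_l)(X)+t_{il}(X)\big)=0.
\end{equation}
Here $\xi_{il}$ is row $l$ of $C_i$. The elements $t_{il}\in K$ depend on $X'$ and $w$, and linearly on $Z'$.

(i) Take $m=n_0$. The space $H^0(\ba(X),X)$ is spanned by its points in $\Delta^q$. Choose an $F$-subspace $S_0$ of such points, of dimension $\min\{D(m),D(n)\}\le qm^2$. Let $n$ exceed a suitable bounded $n_1$. If $Z\in S_0\otimes\C$ and $Z'=0$, then Lemma \ref{l:vec} shows that every bracket in \eqref{e:rows} vanishes. Then $Z=0$ by Lemma \ref{l:two}(ii). Hence
$$D(m+n)\le D(m)+D(n)-\dim S_0=\max\{D(m),D(n)\}.$$
It follows that $D(n)\le q(n_1+m)^2$ for all $n\ge n_1$.

(ii) Since $D$ is bounded, for large $n$ the preceding argument applies to the whole solution space. That is, the first two terms of \eqref{e:21} define an injective function of $(Z,Z_{21})$ when $m=n_0$. This persists if we add a generic direct summand to $X'$ and zero rows to $C$. So it holds generically for all $m\ge2n_0$.

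Now exchange the roles of the two blocks. We get a fixed $m$ such that, for all $n\ge2n_0$, the projection $Z\oplus Z'\mapsto Z$ is injective on $\cS$. For large $n$, Lemma \ref{l:vec} again shows that every bracket in \eqref{e:rows} vanishes, now for all elements of $\cS$. By Lemma \ref{l:two}(ii), $Z=z(X)$, where $z$ lies in a finite-dimensional space $\Theta\subset K^{1\times q}$ that does not depend on $n$. By (F2), $z\in R$ if $n$ is large. Thus $D(m+n)\le\dim(\Theta\cap R)$. On the other hand, by (F2), evaluation in large sizes is injective on any given finite-dimensional subspace of $R$. Hence $R\subseteq\Theta$, and (ii) follows.
\end{proof}

\begin{cor}\label{c:red}
For every pencil $\ba$ over $K$,
$$D_\ba(n)=(\mu(\ba)-\ex\ba)\,n^2+D_{\ba_+/\ba_-}(n)+O(1).$$
\end{cor}

\begin{proof}
Every nonzero subpencil of $\bd=\ba/\ba_+$ has negative $\ex$. Transpose the matrices of $\bd$ and apply the antiautomorphism of $K$ that fixes the variables. The resulting pencil $\bd^*$ is overdetermined, and $h^1(\bd(X),X)=h^0(\bd^*(X^{\mathsf t}),X^{\mathsf t})$. By Proposition \ref{p:over}, both $h^1(\bd(X),X)$ and $h^0(\ba_-(X),X)$ are $O(1)$ for generic $X$. Now apply \eqref{e:les} to $\ba_+\subseteq\ba$ and to $\ba_-\subseteq\ba_+$.
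\end{proof}

\begin{proof}[Proof of Theorem \ref{t:c}]
Polynomials have realizations that are defined everywhere. Use these to form the associated pencil $\ba$. The hypothesis and Lemma \ref{l:two} give $\ba_+=\ba$, so $\br=\ba/\ba_-$ is regular. By \eqref{e:les}, $\cZ_n(\br(Y))$ contains no hypersurface for large $n$. By Lemma \ref{l:sep}, all composition factors of $\br(Y)$ are therefore $\bc_\infty$.

Thus $r_0(Y)$ is invertible, and the matrices $(r_ir_0^{-1})(Y)$ with $i\ge1$ are jointly nilpotent. They are matrices of size $|\br|$ over a division algebra, so every product of $|\br|$ of them vanishes. By (F1) the same holds over $K$. Hence $z\mapsto\sum x_izr_i$ is bijective, both over $K$ and at generic tuples. So restriction identifies the solutions of $\ba$ with those of $\ba_-$ in both settings, and Proposition \ref{p:over}(ii) applies.
\end{proof}

\section{Flat subpencils}\label{s4}

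A regular pencil $\ba$ over $K$ is {\bf reduced} if $\Hom(\bc\otimes K,\ba)=0$ for every regular scalar pencil $\bc$. In this section $\ba$ is reduced, of size $q>0$. Choose $X_*$ over $k$ with $E_{X_*}$ invertible, and shrink $\cD$ by requiring this matrix over $K$ to have invertible values. Then $\ba(Y)$ is regular for all $Y\in\cD$, and membership in $\cD$ is still decided on diagonal blocks.

\begin{lem}\label{l:hom}
There is $m_1$ such that $\Hom(\bc,\ba(Y))=0$ whenever $\bc$ is a regular scalar pencil and $Y$ is generic over $\bc$, of size at least $m_1$.
\end{lem}

\begin{proof}
We may assume that $\bc$ is simple. For a fixed $\bc$, a threshold exists by (F1), since $\Hom(\bc\otimes K,\ba)$ is the kernel of a matrix over $K$. Fix $Y_1,Y_2\in\cD$ of consecutive sizes. If $\bc$ is not one of the finitely many composition factors of $\ba(Y_1\oplus Y_2)$, then $\Hom(\bc,\ba(Y))=0$ for every direct sum $Y$ of copies of $Y_1$ and $Y_2$. Such sums occur in all large sizes, and the vanishing is an open condition.
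\end{proof}

Let $X\in\cD$. A regular subpencil $\bb\subseteq\ba(X)$ is {\bf flat} if its inclusion lifts along the surjection
$$\ba\blk YB0X\to\ba(X)$$
for every $B$ and every $Y\in\cD$ with $\Hom(\bb,\ba(Y))=0$.

A lift is a solution of an inhomogeneous linear system whose homogeneous part has kernel $\Hom(\bb,\ba(Y))$. So for each $(Y,B)$, the requirement says that the augmented matrix is not injective. This is a Zariski closed condition on $(X,\bb,Y,B)$. Hence flatness is closed in $(X,\bb)$. It also suffices to test it on generic $Y$ of all large sizes, because a generic direct summand can be added to any $Y$. For generic $Y$, lifts of any regular subpencil are unique by Lemma \ref{l:hom}. Therefore sums and regular subpencils of flat subpencils are flat. Let $\bb(X)$ be the largest flat subpencil of $\ba(X)$.

\begin{lem}\label{l:good}
There are integers $m_2\ge m_1$ and $\kappa$ such that, for $n\ge m_2$, the tuples $X\in\cD_n$ with $|\bb(X)|=\kappa n$ form a nonempty Zariski open set, on which $\bb(X)$ is an algebraic subbundle. Call these tuples good. If $X,Y$ are good, then so is $X^+=\blk YB0X$, and
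\begin{equation}\label{e:ex}
0\to\bb(Y)\to\bb(X^+)\to\bb(X)\to0
\end{equation}
is exact. This sequence splits if $\Hom(\bb(X),\ba(Y))=0$.
\end{lem}

\begin{proof}
For $X,Y\in\cD$ and generic $Y'$ of large size, consider
$$X^{++}=\begin{pmatrix}Y'&B'&B''\\0&Y&B\\0&0&X\end{pmatrix}.$$
The lift of $\bb(X^+)$ to $\ba(X^{++})$ restricts to a lift of $\bb(X^+)\cap\ba(Y)$, so this intersection is flat. Next take $B'=0$, and compose the lift with the projection onto $\ba\blk{Y'}{B''}0X$. The composite maps the intersection into $\ba(Y')$, hence to zero. So the image of $\bb(X^+)$ in $\ba(X)$ is flat too. Thus $|\bb(X^+)|\le|\bb(Y)|+|\bb(X)|$, and \eqref{e:ex} is exact if equality holds.

The size of $\bb(X)$ is upper semicontinuous. Its generic value is therefore subadditive in $n$, and it is divisible by $n$ by (F3). By (F4), it equals $\kappa n$ for all large $n$. Over the good tuples, the variety of flat subpencils of size $\kappa n$ projects properly and bijectively onto a smooth base. This projection is an isomorphism by Zariski's main theorem. If $X$ and $Y$ are good, then the inequality above is an equality by semicontinuity.

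Finally, suppose $\Hom(\bb(X),\ba(Y))=0$. Then $\bb(X)$ lifts uniquely to $\ba(X^+)$ and to every $\ba(X^{++})$, and these lifts are compatible. So its lift to $\ba(X^+)$ is flat, and it splits \eqref{e:ex}.
\end{proof}

We now pass from the splitting of triangular extensions to a decomposition at generic tuples.

\begin{prop}\label{p:small}
Let $X\in\M_n^d$ be generic, with $n\ge m_2$. Then $\bb(X)$ is a direct sum of pencils of size less than $2qm_2$. If $n\ge2qm_2$ is prime, then $n$ divides $h^1(\bb(X),X)$.
\end{prop}

\begin{proof}
Choose independent generic tuples $X^{(1)},\dots,X^{(s)}$ whose sizes lie in $[m_2,2m_2)$ and add up to $n$. By Lemma \ref{l:hom}, there are no nonzero morphisms between $\bb(X^{(j)})$ and $\bb(X^{(j')})$ for $j\ne j'$.

Let $V$ be a block upper triangular tuple whose diagonal blocks $Y_1,\dots,Y_N$ are taken from the $X^{(j)}$, with repetitions allowed. We claim that
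\begin{equation}\label{e:dec}
\bb(V)=\bigoplus_j\bb_j,
\end{equation}
where $\bb_j$ is an iterated extension of copies of $\bb(X^{(j)})$.

Obtain $V(t)$ from $V$ by replacing each $Y_l$ with $Y_l+tH_l$, where the $H_l$ are generic. For general $t$, the new diagonal blocks are independent and generic. So by Lemma \ref{l:good}, the filtered pencil $\bb(V(t))$ splits uniquely as $\bigoplus_l\bb(Y_l+tH_l)$. Let $\pi(t)$ be the projection onto the summands with $Y_l=X^{(j)}$. Choose algebraic frames near $t=0$ that are adapted to the filtration. In these frames $\pi(t)$ is block triangular, with diagonal blocks $0$ or $I$. It is rational in $t$ by uniqueness.

We show by induction on $l'-l$ that the block $\pi_{ll'}$ is regular at $t=0$. If the diagonal blocks $\pi_{ll}$ and $\pi_{l'l'}$ are both $0$ or both $I$, then $\pi^2=\pi$ expresses $\pm\pi_{ll'}$ through blocks closer to the diagonal. Otherwise, the condition that $\pi$ is a morphism gives a linear system for $\pi_{ll'}$ with regular coefficients and regular right-hand side. Its homogeneous part at $t=0$ has kernel $\Hom(\bb(Y_{l'}),\bb(Y_l))=0$, so $\pi_{ll'}$ is again regular. The idempotents $\pi(0)$, one for each $j$, give \eqref{e:dec}.

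Now put $X(\ve)=\bigoplus_jX^{(j)}+\ve H$ with $H$ generic. For a monic polynomial $g$, let $V_g$ be the tuple by which $X(\ve)$ acts on $\C^n\otimes\C[\ve]/(g)$. If $g$ has distinct small roots, then $V_g$ is the direct sum of the values of $X(\ve)$ at these roots. In that case
\begin{equation}\label{e:mod}
\bb(V_g)=\bb(X(\ve))\bmod g.
\end{equation}
The tuple $V_{\ve^N}$ has the form considered in the claim, so it is good. Hence \eqref{e:mod} holds for $g=\ve^N$ by continuity. There are no nonzero morphisms between summands of different types in \eqref{e:dec}. So this decomposition of $\bb(V_{\ve^N})$ is preserved by $\ve$ and by reduction modulo lower powers of $\ve$. In the limit, $\bb(X(\ve))$ decomposes over $\C[[\ve]]$ into summands of sizes $|\bb(X^{(j)})|<2qm_2$. The existence of such a decomposition is a constructible condition defined over $k$, and the entries of $X(\ve)$ are algebraically independent over $k$. This proves the first assertion.

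By (F3), $\bb(X)$ comes from a pencil over $\Delta$. Let $\bd$ be an indecomposable summand of that pencil. Then $\End\bd$ is a finite-dimensional local $F$-algebra, and $\End(\bd\otimes_\Delta\C^n)=\End\bd\otimes_F\C$. All primitive idempotents of $\End\bd\otimes_F\overline F$ are conjugate under the joint action of its units and the Galois group. Hence the indecomposable summands of $\bd\otimes_\Delta\C^n$ all have the same size and the same $h^1$ at $X$. Their total size is divisible by $n$, while each has size less than the prime $n$. So their number is divisible by $n$.
\end{proof}

\section{The dimension theorem}\label{s5}

Let $\ba$ be a regular pencil of size $q$ over $K$, and let $n_0$ be as in Lemma \ref{l:two}. At a direct sum of generic tuples of sizes at least $n_0$, every solution is block diagonal. So $D_\ba$ is subadditive, and
\begin{equation}\label{e:beta}
\beta(\ba):=\lim_{n\to\infty}\frac{D_\ba(n)}n=\inf_{n\ge n_0}\frac{D_\ba(n)}n.
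\end{equation}
Our goal is the upper bound $D_\ba(n)\le\lfloor\beta(\ba)\rfloor n+O(1)$.

Call $X'\in\cD_m$ {\bf admissible} if $\ba(X')_X$ and $\ba(X)_{X'}$ are bijective for generic $X$ of every size at least $n_0$. It suffices to check sizes below $2n_0$. Generic tuples of size $m\ge n_0$ are admissible.

Fix an admissible $X'$ and $W\in H_1(\ba(X'),X')$. Let $X\notin\cZ(\ba(X'))$, let $Y\in\cD$ be such that $\ba(Y)_{X'}$ is bijective, and put $X^+=\blk YB0{X'}$. By \eqref{e:les}, each $Z\in H^0(\ba(Y),X)$ extends uniquely to $\hat Z\in H^0(\ba(X^+),X)$. Likewise, $W$ lifts uniquely to $\hat W\in H_1(\ba(X^+),X')$. The products $\hat Za_i(X^+)\hat W$ will be the obstructions to coupling two blocks. We first express their vanishing as a linear system over $K$.

Let $\eta_1,\dots,\eta_{dm}$ be the columns of the matrices in $B$. By \eqref{e:corner}, the upper right block of $a_i(X^+)$ is $\sum_\gamma s_{i\gamma}(Y)(I\otimes\eta_\gamma)$ for certain $s_{i\gamma}\in K^{q\times qm}$. Consider the pencils over $K$ given by
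$$e_i^\gamma=\begin{pmatrix}a_i&s_{i\gamma}\\0&a_i(X')\end{pmatrix}.$$
As before, $Z$ extends uniquely to $Z^\gamma\in H^0(\be^\gamma(Y),X)$. Since $E_{X'}$ is invertible, $W$ lifts uniquely to a solution $w^\gamma$ over $K$ of $\sum_ie_i^\gamma w^\gamma X_i'=0$. For $1\le i\le d$ and $1\le l\le m$, put $\theta_{il\gamma}=Z^\gamma\,(e_i^\gamma w_l^\gamma)(Y)$. By linearity in $B$,
\begin{equation}\label{e:theta}
\text{column $l$ of }\hat Za_i(X^+)\hat W\text{ equals }\sum_\gamma\theta_{il\gamma}\,\eta_\gamma.
\end{equation}
Write $\theta_W(Z)=(\theta_{il\gamma})$. It is bilinear in $W$ and $Z$.

Glue the pencils $\be^\gamma$ along $\ba$. This gives a regular pencil $\be\supseteq\ba$ with $\be/\ba=\ba(X')^{\oplus dm}\otimes K$. Adjoining the equations $\theta_W=0$ gives a pencil $\tilde\ba_W\supseteq\be$ with the same unknowns as $\be$, and
$$H^0(\tilde\ba_W(Y),X)\cong\{Z\in H^0(\ba(Y),X)\colon\theta_W(Z)=0\}.$$
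This space vanishes for independent generic $X,Y$. So $\br=\tilde\ba_W/(\tilde\ba_W)_-$ is regular by Lemma \ref{l:two}. Let $\ba_W$ be the image of $\ba$ in $\br$. It is a regular quotient of $\ba$. In what follows, bounds may depend on $m$, but not on $X'$ or $W$. In this sense $\ba_W$ has bounded height.

\begin{lem}\label{l:quot}
\begin{enumerate}[(i)]
\item There is a bounded $c$ such that $D_{\tilde\ba_W}(n)\le D_{\ba_W}(n)+c$ for $n\ge c$.
\item Suppose $\ba$ is reduced and $X'$ is generic of large size. If $W\notin H_1(\bb(X'),X')$, then $|\ba_W|<q$.
\end{enumerate}
\end{lem}

\begin{proof}
The morphism of regular pencils $\be\to\br$ is onto on the spaces $Q$, so it is onto. Thus $\br/\ba_W$ is a regular quotient of $\be/\ba$. Let $Y$ be generic, above a bounded size, and let $X\notin\cZ(\ba(X'))$. Then $H^0$ and $H^1$ of $(\br/\ba_W)(Y)$ vanish at $X$, so
\begin{equation}\label{e:iso}
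H^0(\br(Y),X)\cong H^0(\ba_W(Y),X).
\end{equation}
Taking $X=Y$ and applying Proposition \ref{p:over}(i) to $(\tilde\ba_W)_-$ gives (i).

For (ii), suppose $\ba_W=\ba$. By \eqref{e:iso}, every $Z\in H^0(\ba(Y),X)$ extends to a solution of $\tilde\ba_W$, so $\theta_W(Z)=0$. By \eqref{e:theta},
\begin{equation}\label{e:van}
\hat Za_i(X^+)\hat W=0
\end{equation}
for all $i\ge1$, all $B$, all $X\notin\cZ(\ba(X'))$ and all $\hat Z\in H^0(\ba(X^+),X)$. The equation defining $\hat W$ gives \eqref{e:van} for $i=0$ as well.

Let $\Sigma$ consist of $\bc_\infty$ and the composition factors of $\ba(X')$. Let $\bd=(P_*,Q_*)$ be the largest regular subpencil of $\ba(X^+)$ whose composition factors all lie in $\Sigma$. Lemma \ref{l:sep}, applied to $\ba(X^+)/\bd$, provides $X$ and $\hat Z$ as above with $\ker\hat Z=Q_*$. By \eqref{e:van}, $(P_*+\im\hat W,Q_*)$ is a subpencil. Since $\ba(X^+)$ is regular, $\im\hat W\subseteq P_*$.

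By Lemma \ref{l:hom}, $\bd\cap\ba(Y)=0$. So $\bd$ projects isomorphically onto a regular subpencil of $\ba(X')$ containing $\im W$. Hence the least regular subpencil containing $\im W$ lifts to $\ba(X^+)$, for all $B$ and all generic $Y$ of large size. It is therefore flat, and $W\in H_1(\bb(X'),X')$.
\end{proof}

The next proposition is the induction step.

\begin{prop}\label{p:step}
Let $X'\in\cD_m$ be admissible, let $b\ge0$, and let $\cW\subseteq H_1(\ba(X'),X')$ be a subspace of codimension at most $bm$. Suppose that
$$D_{\tilde\ba_W}(n)\le bn+c_1\qquad\text{for all }n\ge c_1\text{ and all }0\ne W\in\cW.$$
Then $D_\ba(n)\le bn+c$ for $n\ge c$, where $c$ depends only on $d,q,m,b,c_1$ and the height of $\ba$.
\end{prop}

\begin{proof}
Write $D=D_\ba$ and $t=\dim\cW$, and include $X'$ and $\cW$ among the data defined over $k$. We show that every $n$ above a bounded threshold satisfies
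\begin{equation}\label{e:alt}
D(n+m)\le D(n)+bm\qquad\text{or}\qquad D(n)\le bn+c_2,
\end{equation}
with $c_2$ bounded. This suffices. Indeed, direct sums with $X'$ give $D(n+m)\le D(n)+h^0(\ba(X'),X')\le D(n)+qm^2$. So $g(n)=D(n)-bn$ satisfies $g(n+m)\le\max\{g(n),c_2+qm^2\}$. The same direct sums prove \eqref{e:alt} when $t=0$, so let $t>0$.

Let $X\in\M_n^d$ be generic, and take $Y=X$ above. Let $S\subseteq\Delta^q$ be the $F$-form of $H^0(\ba(X),X)$, and let $\cW_F$ be the $F$-span of a basis of $\cW$ defined over $k$. Then $\theta$ maps $S\times\cW_F$ to tuples over $\Delta$. Choose an $F$-linear functional $\ell$ on these tuples for which the form $\ell(\theta_W(Z))$ has the largest possible rank.

{\it Case 1: this rank is $t$.} Choose a $t$-dimensional subspace $S_0\subseteq S$ on which the form is nondegenerate. The components of $\theta_W(Z)$, for $Z\in S_0$ and $W\in\cW_F$, span an $F$-space of bounded dimension. By Lemma \ref{l:vec}, we can choose the columns $\eta_\gamma$ of $B$, and then the rows $\xi_{il}$ of $m\times n$ matrices $C_i$, so that on $S_0\times\cW_F$,
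\begin{equation}\label{e:psi}
\sum_{i\ge1}\tr\big(C_i\hat Za_i(X^+)\hat W\big)=\sum_{i,l,\gamma}\xi_{il}\,\theta_{il\gamma}\,\eta_\gamma=\ell(\theta_W(Z)).
\end{equation}
Put $X^+(\ve)=\blk XB{\ve C}{X'}$ and $A(\ve)=\ba(X^+(\ve))_{X^+(\ve)}$. By admissibility,
$$\dim\ker A(0)\le D(n)+h^0(\ba(X'),X')\le D(n)+bm+t.$$
Let $\iota\colon\C^n\to\C^{n+m}$ be the inclusion and $\pi\colon\C^{n+m}\to\C^m$ the projection. Then $\iota\hat Z\in\ker A(0)$, and $\hat W\pi$ is a functional on $\coker A(0)$. In $\tr\big(A'(0)(\iota\hat Z)\,\hat W\pi\big)$, the terms containing a derivative of $a_i$ vanish because $\pi X_i^+\iota=0$. The remaining terms give \eqref{e:psi}, which has rank $t$. By (F5), $D(n+m)\le D(n)+bm$.

{\it Case 2: this rank is less than $t$.} Take $0\ne W\in\cW_F$ in the right kernel of the form. By maximality of the rank and (F5), $\ell'(\theta_W(Z))=0$ for every functional $\ell'$ and every $Z$ in the left kernel. Thus
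\begin{equation}\label{e:big}
\dim\{Z\in H^0(\ba(X),X)\colon\theta_W(Z)=0\}>D(n)-t.
\end{equation}
The hypothesis does not apply yet, because $W$ depends on $X$: it defines a similarity invariant rational map $\M_n^d\dashrightarrow\mathbb P(\cW)$. We remove this dependence by a symmetric degeneration.

Let $n_1\ge\max\{n_0,c_1\}$ be a bounded integer. Write $n=n'+t\nu$ with $n_1\le n'<n_1+t$ and $\nu\ge n_1$. Take independent generic $X^{(0)}\in\M_{n'}^d$, $X^{(1)},\dots,X^{(t)}\in\M_\nu^d$ and $H\in\M_n^d$. Put
$$X(\ve)=X^{(0)}\oplus\dots\oplus X^{(t)}+\ve H,\qquad W_0=\lim_{\ve\to0}W(X(\ve))\in\mathbb P(\cW).$$
For $0\le j\le t$, consider the transcendence degree of $W_0$ over $k(X^{(1)},\dots,X^{(j)})$. These $t+1$ numbers are nonincreasing and less than $t$, so two consecutive ones agree. Hence some $X^{(j)}$ with $j\ge1$ is generic over $k(W_0)$. Now permute $X^{(1)},\dots,X^{(t)}$ and conjugate $H$ by the same block permutation. This is an automorphism of the field generated by all their entries, and it fixes $W_0$ because $W$ is invariant. Therefore {\it every} $X^{(j)}$ with $j\ge1$ is generic over $k(W_0)$.

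Apply \eqref{e:big} to $X(\ve)$ and let $\ve\to0$. The solutions at $X(0)$ are block diagonal, and $\theta$ is continuous at $X(0)$ and respects direct sums. So
$$D(n)-t<q\,n'^2+t\,D_{\tilde\ba_{W_0}}(\nu)\le bn+q\,n'^2+tc_1.$$
Since $t\le qm^2$, this is the second alternative in \eqref{e:alt}.
\end{proof}

\begin{thm}\label{t:reg}
For all integers $q,h,b\ge0$ there is $c$ with the following property. If $\ba$ is a regular pencil over $K$ of size $q$ and height at most $h$, and $\beta(\ba)<b+1$, then $D_\ba(n)\le bn+c$ for all $n\ge c$.

Consequently, for every regular $\ba$ the number $\beta(\ba)$ is an integer, and $D_\ba(n)=\beta(\ba)n+O(1)$.
\end{thm}

\begin{proof}
We use induction on $q$; the case $q=0$ is trivial. The bound $n_0$ in \eqref{e:beta} is uniform. So among realizations of regular pencils, $\beta<b+1$ is a union of open conditions. The pencils under consideration thus form a constructible family. We claim that each of them satisfies one of the following conditions for some $N$.
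\begin{enumerate}[(a)]
\item There is a nonzero morphism $\bc\otimes K\to\ba$, where $\bc$ is a regular scalar pencil of size at most $N$.
\item There are an admissible $X'$ of size $m\le N$ and a subspace $\cW\subseteq H_1(\ba(X'),X')$ of codimension at most $bm$ such that $|\ba_W|<q$ for all $0\ne W\in\cW$.
\end{enumerate}
If (a) fails for all $N$, then $\ba$ is reduced. Choose a large prime $m$ with $D_\ba(m)<(b+1)m$, and let $X'\in\M_m^d$ be generic. The dimension of $H_1(\bb(X'),X')$ is at most $D_\ba(m)$, and it is divisible by $m$ by Proposition \ref{p:small}. So it is at most $bm$. By Lemma \ref{l:quot}(ii), any complement $\cW$ of this space satisfies (b).

For fixed $N$, both conditions are constructible; for (b) this uses the height bound in Lemma \ref{l:two}. By (F6), one $N$ works for the whole family.

In case (a), the morphism can be chosen of bounded height. Its image $\ba'$ has $D_{\ba'}(n)=0$ above a bounded size. There $D_\ba=D_{\ba/\ba'}$, and the induction hypothesis applies. In case (b), the quotients $\ba_W$ have bounded height and size less than $q$, and $\beta(\ba_W)\le\beta(\ba)$. The induction hypothesis and Lemma \ref{l:quot}(i) give the hypothesis of Proposition \ref{p:step}, which completes the induction.

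For the last assertion, take $b=\lfloor\beta(\ba)\rfloor$ and compare with \eqref{e:beta}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:a} and \ref{t:b}(i)]
Let $\ba$ be the pencil associated with $T$. By Lemma \ref{l:two}, Corollary \ref{c:red} and Theorem \ref{t:reg}, Theorem \ref{t:b}(i) holds with $\alpha=\mu(\ba)-\ex\ba$ and $\beta=\beta(\ba_+/\ba_-)$.

By \eqref{e:corner}, the differential of $f\in K^s$ at $X$ is $T(X,X)$ for a linear system $T$ in $d$ unknowns. In characteristic $0$, the dimension of the image is the generic rank of the differential. So Theorem \ref{t:a} holds with $\rho=d-\alpha$.
\end{proof}

\begin{exa}\label{ex:parity}
Let $T(z)=x_1zx_2-x_2zx_1+x_3zx_4-x_4zx_3$, and let $D(n)$ be the generic dimension of $\ker T(X,X)$. This operator is skew-symmetric for the form $\tr(ZW)$, so $D(n)\equiv n\pmod 2$. The skew-symmetric operators on $\M_2$ form the space $\bigwedge^2\M_2$, in which every element is a sum of two decomposable ones. Hence all of them occur as $T(X,X)$, and $D(2)=0$. Also $D(1)=1$. Finally, $T(X,Y)$ is generically bijective in all sizes, as one sees from $X=(I,0,0,0)$ and $Y=(0,I,0,0)$. So $D$ is subadditive, and $D(n)=n\bmod2$. The image of $(x_1,x_2,x_3,x_4,T(x_5))$ therefore has dimension $5n^2-(n\bmod 2)$.
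\end{exa}

\begin{rem}
We do not know whether the remainder in Theorem \ref{t:a} is always eventually periodic. Because of (F6), our proof gives no explicit bound on it.
\end{rem}

\section{The linear term}\label{s6}

In this section we prove Theorem \ref{t:b}(ii). Let $\bt$ be the pencil associated with $T$; it is regular. We now keep $k$ fixed, and assume that a composition series of $\bt$ is defined over it.

For a simple scalar pencil $\bc\not\cong\bc_\infty$, let $\Gamma_n(\bc)$ be the set of $Y\in\cD_n$ such that $\bc$ is a composition factor of $\bt(Y)$. It is closed in $\cD_n$ by \eqref{e:null}. For large $n$, let $k_\bc$ be the algebraic closure of the field of definition of $\cZ_n(\bc)$ over $k$. By \eqref{e:null}, an element of $\Aut(\C/k)$ preserves this hypersurface exactly when it preserves the isomorphism class of $\bc$. So $k_\bc$ does not depend on $n$, and every $\Gamma_n(\bc)$ is defined over it. Moreover, $k_\bc$ is algebraic over $k(Y)$ for every $Y\in\Gamma_n(\bc)$.

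Call $\bc$ {\bf transcendental} if $k_\bc\ne k$. This excludes only countably many isomorphism classes. For transcendental $\bc$, the sets $\Gamma_n(\bc)$ have no points over $k$, and $\cD_n\cap\cZ_n(\bc)$ is dense in $\cZ_n(\bc)$ for large $n$. By \eqref{e:null}, $T(X,Y)$ is then singular for all $X,Y\in\cD\cap\cZ(\bc)$ if and only if
\begin{equation}\label{e:incl}
\cD_n\cap\cZ_n(\bc)\subseteq\Gamma_n(\bc)
\end{equation}
for all $n$.

\begin{proof}[Proof of Theorem \ref{t:b}(ii)]
Suppose there are uncountably many loci as in the statement. Then some transcendental $\bc$ satisfies \eqref{e:incl} for all $n$. For large $n$, a generic point $Y$ of $\cZ_n(\bc)$ over $k_\bc$ is generic in $\M_n^d$ over $k$. Take a layer of the socle filtration of $\bt(Y)$ that contains $\bc$. In this layer, take the sum of all simple subpencils of size $|\bc|$ whose free locus contains $Y$. This is a nonzero quotient of two canonical subpencils, so its size is at least $n$ by (F3). Each of its simple summands contributes to $H^0$ at $Y$. Hence $D_\bt(n)\ge n/|\bc|$, and $\beta>0$.

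Conversely, suppose $\beta>0$. Then some composition factor $\ba$ of $\bt$ has $\beta(\ba)>0$. It is not a quotient of any $\bc\otimes K$ with $\bc$ regular, so it is reduced. Let $X'$ be generic of large size $m$. If $H_1(\bb(X'),X')$ were zero, Lemma \ref{l:quot} would give $\ba_W=0$ for all $W\ne0$. Then Proposition \ref{p:step} with $b=0$ would bound $D_\ba$, a contradiction. So $\bb(X')$ has a composition factor $\bc$ with $X'\in\cZ(\bc)$. By Proposition \ref{p:small}, $|\bc|<c$ for a constant $c$ independent of $m$. Since $\cZ_m(\bc)$ is a hypersurface through a generic point, $\bc$ is transcendental.

We claim that some $\Gamma_n(\bc)$ has a component of codimension one. Let $\bd\subseteq\bb(X')$ be a minimal regular subpencil with $\bc$ as a composition factor. Every nonzero regular quotient of $\bd$ also has $\bc$ as a composition factor. So $\Hom(\bd,\ba(Y))=0$ outside $\Gamma_n(\bc)$. Suppose the claim fails. Since $\bd$ is flat, its lift to $\ba\blk YB0{X'}$ is then a regular function of $Y$ outside a set of codimension at least $2$. It therefore extends to all $Y$ in the domain of $\ba$. Apply this to the action of $X'+\ve H$ on $\C^m\otimes\C[\ve]/(\ve^N)$, with $H$ generic over $X'$ and $\bd$. The linear system defining $\Hom(\bd,\ba(X'+\ve H))$ then has, for every $N$, a solution modulo $\ve^N$ that is nonzero modulo $\ve$. So all its maximal minors vanish, which contradicts Lemma \ref{l:hom}.

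The component just found is not defined over $k$. Hence its generic point $Y$ over $k_\bc$ is generic over $k$. As $k_\bc$ is algebraic over $k(Y)$, it follows that $k_\bc$ has transcendence degree one over $k$. Therefore $X'$ is a generic point over $k_\bc$ of the irreducible hypersurface $\cZ_m(\bc)$. Since $X'\in\Gamma_m(\bc)$, we get \eqref{e:incl} for $n=m$. Adding a direct summand with entries in $k$ gives \eqref{e:incl} for all $n\le m-n_0$.

Let $G_N$ be the constructible set of simple pencils $\bc\not\cong\bc_\infty$ of size less than $c$ that satisfy \eqref{e:incl} for $n\le N$. These sets decrease with $N$. Each contains a transcendental pencil and its conjugates under $\Aut(\C/k)$, hence uncountably many isomorphism classes. If $\bigcap_NG_N$ contained only countably many classes, then by (F6) some $G_N$ would contain only finitely many. So uncountably many classes satisfy \eqref{e:incl} for all $n$.
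\end{proof}

\section{Joint spectra}\label{s7}

Let $f_1,\dots,f_s$ be as in Theorem \ref{t:d}, with coefficients in $k$. For generic $X$ of large size, the eigenvalues of $f_j(X)$ are simple \cite[Theorem 2.8]{BV}, and they are transcendental over $k$ by (F1). Let $L_\lambda(f_j)$ be the eigenlevel set $\{\det(f_j-\lambda)=0\}$. By \cite[Corollary 4.1]{Vol2}, it is an irreducible hypersurface in all large sizes, for all but finitely many $\lambda$. The exceptional set is stable under $\Aut(\C/k)$, so it lies in $k$.

\begin{lem}\label{l:dist}
The sets $L_\lambda(f_j)$, for $1\le j\le s$ and $\lambda\in\C\setminus k$, are pairwise distinct. Any two of them differ in every large size.
\end{lem}

\begin{proof}
Fix $j$. The condition $L_\lambda(f_j)=L_{\lambda'}(f_j)$ is an equivalence relation on $\C\setminus k$. Its classes all have the same cardinality, because $\Aut(\C/k)$ permutes them transitively. For generic $X$ of large size $n$, the $n$ eigenvalues of $f_j(X)$ form a union of classes. So this cardinality divides every large $n$, and it equals $1$.

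Now suppose $L_\lambda(f_j)=L_{\lambda'}(f_{j'})$ with $j\ne j'$. By the first paragraph, $\lambda$ and $\lambda'$ have the same stabilizer in $\Aut(\C/k)$. So $\lambda'=\phi(\lambda)$ for a M\"obius transformation $\phi$ over $k$. By conjugation, $\phi$ maps the spectrum of $f_j(X)$ onto that of $f_{j'}(X)$ for generic $X$ of large size. Every complex number is an eigenvalue of some $f_j(X)$ \cite[Lemma 2.4]{Vol2}, while the eigenvalues of $f_{j'}(X)$ are locally bounded. Hence $\phi$ has no finite pole, and $f_{j'}$ is isospectral to an affine function of $f_j$. This contradicts our assumption.

The last assertion follows by adding a generic direct summand to a tuple that distinguishes two of the sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:d}]
For a word $w$, put $\partial_iw(z)=\sum_{w=ux_iv}vzu$, and extend linearly to polynomials. Let $T$ be the system
$$f_jz_j-z_jf_j=0\quad(1\le j\le s),\qquad\sum_j\partial_if_j(z_j)=0\quad(1\le i\le d).$$
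Let $X$ be generic. The matrices $Z_j$ commuting with $f_j(X)$ parametrize the covectors on the space of characteristic polynomials. Such a covector pulls back to $\sum_j\tr(Z_j\,\mathrm df_j)$, and the second group of equations says that this form vanishes. So $\ker T(X,X)$ is the conormal space of $\Lambda_n$ at a generic point.

We verify the hypothesis of Theorem \ref{t:c}. Fix a generic $Y$ of large size, and let $n$ be large. The first group of equations has a nonzero solution only if $X\in L_\lambda(f_j)$ for some $j$ and some eigenvalue $\lambda$ of $f_j(Y)$. These hypersurfaces in $\M_n^d$ are irreducible, and they are distinct by Lemma \ref{l:dist}. At a general point of one of them, the solutions therefore have $Z_j=\eta\xi$ and all other components zero. Here $\eta\in\ker(f_j(X)-\lambda)$, and $\xi$ is a fixed left eigenvector of $f_j(Y)$ for $\lambda$.

Consider the point $X=Y\oplus Y'$ of this hypersurface, with $Y'$ generic. There $\ker(f_j(X)-\lambda)$ is a line. For $\eta\ne0$ on it, the tuple $(\partial_if_j(\eta\xi))_i$ is a nonzero multiple of the gradient of the eigenvalue $\lambda$ at $Y$, padded with zeros. This gradient is nonzero because $\lambda\notin k$. Both properties persist at general points of the hypersurface, so $T(X,Y)$ is injective there.

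By Theorem \ref{t:c}, the conormal space is identified with the space of solutions of $T$ in $K^s$. The centralizer of $f_j$ in $K$ is $\C(f_j)$, by theorems of Bergman and Cohn; see \cite[proof of Lemma 3.1]{Vol2}. So the solutions correspond to the finite-dimensional space $R$ of all $(g_j)\in\C(t)^s$ such that $\sum_j\tr(g_j(f_j)\,\mathrm df_j)=0$ in all large sizes. Thus $\Lambda_n$ has codimension $c=\dim R$ for large $n$.

Write $g_j=G_j'+\sum_\lambda e_{j\lambda}(t-\lambda)^{-1}$ with $G_j\in\C(t)$. The equation defining $R$ becomes
$$\mathrm d\sum_j\tr G_j(f_j)+\sum_{j,\lambda}e_{j\lambda}\,\mathrm d\log\det(f_j-\lambda)=0.$$
The first term has no residues. So the divisor $\sum e_{j\lambda}\operatorname{div}\det(f_j-\lambda)$ on $\M_n^d$ is zero, and the two terms vanish separately. The vanishing of these divisors is a system of linear equations for the $e_{j\lambda}$ with integer coefficients. Hence $R$ has a basis in which each element either has all $e_{j\lambda}=0$, or has all $G_j=0$ and integral $e_{j\lambda}$. Let $\Phi_1,\dots,\Phi_c$ be the corresponding functions $\sum_j\tr G_j(A_j)$ and $\prod_{j,\lambda}\det(A_j-\lambda)^{e_{j\lambda}}$. For large $n$ they are constant on $\Lambda_n$, and their differentials form a basis of its conormal space at a generic point. The theorem follows.
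\end{proof}

\end{document}
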